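\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{\bf Rado's boundedness problem for equations in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if an equation $ax+by+cz=0$ has a monochromatic solution in every $12$-colouring of the positive integers, then it has one in every finite colouring. The previous bound, due to Fox and Kleitman, was $24$, and it was an open question whether it can be lowered. Our bound remains valid when negative solutions are allowed. In that setting we also prove a lower bound: the equation $15x+10y=6z$ is not partition regular, but has a monochromatic solution in every $4$-colouring of the non-zero integers.
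\end{abstract}

\section{Introduction}

Arithmetic Ramsey theory asks which patterns must appear in a single colour when the integers are coloured with finitely many colours. The subject began with the theorems of Schur \cite{schur} on the equation $x+y=z$ and of van der Waerden \cite{vdw} on arithmetic progressions. The book of Graham, Rothschild and Spencer \cite{grs} contains the classical results.

An equation is called \emph{$r$-regular over a set $S$} if every colouring of $S$ with $r$ colours has a monochromatic solution, where the variables need not be distinct. It is \emph{regular} if it is $r$-regular for all $r$. When $S$ is not named, it is the set $\N$ of positive integers. In 1933, Rado \cite{rado} proved that an equation $a_1x_1+\dots+a_nx_n=0$ with non-zero integer coefficients is regular if and only if some non-empty set of its coefficients has sum zero. The same criterion holds over the set $\Z^*$ of non-zero integers and over the set $\Q^*$ of non-zero rationals.

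The colourings in Rado's proof use more and more colours as the coefficients vary. His boundedness conjecture asserts that this can be avoided: for every $n$ there should be an $r$ such that all $r$-regular equations in $n$ variables are regular. Results of Alexeev and Tsimerman \cite{at} and of Golowich \cite{golowich} show that such an $r$ must grow with $n$. Rado settled the case $n\leq 2$, so the first difficult family is
\begin{equation}\label{eq:main}
ax+by+cz=0,
\end{equation}
where $a,b,c$ are non-zero integers. Let $K(S)$ be the least $r$ such that every equation \eqref{eq:main} that is $r$-regular over $S$ is regular. Clearly, $K(\N)\leq K(\Z^*)\leq K(\Q^*)$. In 2006, Fox and Kleitman \cite{fk} proved the conjecture for this family by showing that $K(\Q^*)\leq 24$. In 2022, Chang, De Loera and Wesley \cite{cdw} obtained better bounds under extra assumptions on the coefficients, and analysed all equations $ax+by=cz$ with $1\leq a,b,c\leq 5$. They recorded two open questions. The first is whether $24$ is best possible. The second is whether any non-regular equation \eqref{eq:main} is $4$-regular. There are $3$-regular examples, such as $x+y=3z$, so $K(\N)\geq 4$.

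We answer the first question by proving that $K(\Q^*)\leq 12$. Like Fox and Kleitman, we use colourings of two kinds, based on divisibility by a prime and on size. We compare them by means of a single rational number, formed from all seven subset sums of $a,b,c$. If no prime gives a suitable $12$-colouring, this number is a large integer. If size does not give one, this number is small.

We also answer the second question over $\Z^*$, by proving that the non-regular equation
$$
15x+10y=6z
$$
is $4$-regular over $\Z^*$. To our knowledge, this is the first such example. The proof needs no computer. Together, the two results give
$$
4\leq K(\N)\leq 12 \quad\text{and}\quad 5\leq K(\Z^*)\leq 12.
$$
We do not determine these constants, and the second question remains open over $\N$.

Section \ref{sec:upper} recalls some known colourings and proves the upper bound. Section \ref{sec:lower} describes the $4$-colourings that avoid equations of a special form, and deduces the lower bound. Section \ref{sec:concl} lists the remaining questions.

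\section{Twelve colours for every non-regular equation}\label{sec:upper}

\subsection{Some known colourings}

We call a colouring \emph{free} if the equation under consideration has no monochromatic solution. An $r$-colouring may use fewer than $r$ colours. Throughout this section, \eqref{eq:main} is a non-regular equation with $\gcd(a,b,c)=1$. By Rado's theorem, the integer
\begin{equation}\label{eq:N}
N=abc(a+b)(b+c)(a+c)(a+b+c)
\end{equation}
is non-zero. For a prime $p$ and $x\in\Q^*$, we write $v_p(x)$ for the $p$-adic valuation of $x$, and call $xp^{-v_p(x)}$ the \emph{unit part} of $x$.

We need the following two results, and include their short proofs.

\begin{proposition}[Rado \cite{rado}]\label{prop:rado}
If a prime $p$ does not divide $N$, then $\Q^*$ has a free $(p-1)$-colouring.
\end{proposition}
\begin{proof}
Colour each number by its unit part modulo $p$. A monochromatic solution can be scaled by a power of $p$ so that $\min\{v_p(x),v_p(y),v_p(z)\}=0$. Reducing \eqref{eq:main} modulo $p$ then shows that $p$ divides the sum of a non-empty set of coefficients, and hence divides $N$.
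\end{proof}

\begin{proposition}[Fox and Kleitman \cite{fk}]\label{prop:distinct}
If $v_p(a)$, $v_p(b)$, $v_p(c)$ are distinct for some prime $p$, then $\Q^*$ has a free $4$-colouring.
\end{proposition}
\begin{proof}
Join two integers by an edge if their distance equals the distance between two of the numbers $v_p(a)$, $v_p(b)$, $v_p(c)$. Each integer has at most three smaller neighbours. Therefore every finite subgraph has a proper $4$-colouring, and by compactness so does the whole graph. Give $x$ the colour of $v_p(x)$. In any solution, two of the numbers $v_p(ax)$, $v_p(by)$, $v_p(cz)$ coincide, so the corresponding variables have different colours.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{th:upper}
For every non-regular equation \eqref{eq:main}, there is a free $12$-colouring of $\Q^*$. In particular, every $12$-regular equation \eqref{eq:main} is regular.
\end{theorem}

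The proof uses five lemmas. The $12$-colourings that we construct are products of a $3$-colouring, which limits the cancellation between two terms of \eqref{eq:main}, and a $4$-colouring, which separates the remaining variable from one of the other two. They are variants of the colourings in \cite{fk}. The case $k=0$ of Lemma \ref{le:padic} is treated in \cite{cdw}, with six colours.

\begin{lemma}\label{le:blocks}
Let $L>0$ and let $r\geq 2$ be an integer. If real numbers $\xi,\xi'$ satisfy $L\leq|\xi-\xi'|\leq (r-1)L$, then $\lfloor \xi/L\rfloor\not\equiv\lfloor \xi'/L\rfloor \pmod r$.
\end{lemma}
\begin{proof}
The two integer parts differ by at least $1$ and at most $r-1$.
\end{proof}

\begin{lemma}\label{le:padic}
Let $p$ be a prime with $v_p(a)=v_p(b)\neq v_p(c)$, and put
$$
\gamma=|v_p(c)-v_p(a)|, \qquad k=v_p(a+b)-v_p(a).
$$
Then $\Q^*$ has a free $12$-colouring if either
\begin{itemize}
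\item[(i)] $v_p(c)>v_p(a)$ and $3k\leq 2\gamma$, or
\item[(ii)] $v_p(c)<v_p(a)$ and $k\leq 2\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
The number $\omega=-a/b$ is a $p$-adic unit with $v_p(\omega-1)=k$. Multiplication by $\omega$ therefore permutes the units modulo $p^{k+1}$ without fixed points. Colour each cycle of this permutation with three colours so that consecutive elements differ, and let $\chi_1(x)$ be the colour of the unit part of $x$.

Suppose that $\chi_1(x)=\chi_1(y)$, and let $\mu=\min\{v_p(x),v_p(y)\}$. Then
$$
\mu\leq v_p(y-\omega x)\leq \mu+k.
$$
Indeed, if $v_p(x)\neq v_p(y)$, the middle term equals $\mu$. Otherwise the bound holds because the unit parts $x',y'$ satisfy $y'\not\equiv\omega x'\pmod{p^{k+1}}$. If $(x,y,z)$ is a solution, then $cz=-b(y-\omega x)$, and so
$$
v_p(a)-v_p(c)\leq v_p(z)-\mu\leq v_p(a)-v_p(c)+k.
$$
Take $L=\gamma-k$ in case (i) and $L=\gamma$ in case (ii). In both cases $L>0$ and $L\leq |v_p(z)-\mu|\leq 3L$. Let $\chi_2(x)=\lfloor v_p(x)/L\rfloor \bmod 4$. By Lemma \ref{le:blocks}, $\chi_2(z)$ differs from $\chi_2(x)$ or from $\chi_2(y)$. Thus $(\chi_1,\chi_2)$ is a free $12$-colouring.
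\end{proof}

We now carry out the same construction for the ordinary absolute value. For non-zero integers $\alpha,\beta$ with $|\alpha|\geq|\beta|$ and $\alpha+\beta\neq 0$, define
$$
\eta(\alpha,\beta)=\begin{cases}1 & \text{if } \alpha\beta>0,\\ 1-|\beta/\alpha|^{1/3} & \text{if } \alpha\beta<0.\end{cases}
$$
Then $0<\eta(\alpha,\beta)\leq 1$. Since $1-w^3\leq 3(1-w)$ for $0\leq w\leq 1$, we have
\begin{equation}\label{eq:eta}
|\alpha+\beta|\leq 3|\alpha|\,\eta(\alpha,\beta).
\end{equation}
Note also that $\eta(\alpha,\beta)\geq 1/2$ whenever $|\alpha|\geq 8|\beta|$.

\begin{lemma}\label{le:cancel}
For such $\alpha,\beta$, there is a $3$-colouring of $\Q^*$ in which any $x,y$ of the same colour satisfy
$$
|\alpha x+\beta y|\geq \eta(\alpha,\beta)\max\{|\alpha x|,|\beta y|\}.
$$
\end{lemma}
\begin{proof}
If $\alpha\beta>0$, colour by sign. Otherwise put $L=\frac23\log|\alpha/\beta|>0$ and colour $x$ by $\lfloor (\log|x|)/L\rfloor\bmod 3$. If $x,y$ have the same colour, then $\log|y/x|\notin[L,2L]$ by Lemma \ref{le:blocks}. Hence
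$$
\log\left|\frac{\beta y}{\alpha x}\right|=\log\left|\frac yx\right|-\frac{3L}{2}\notin\left[-\frac L2,\frac L2\right].
$$
So the smaller of $|\alpha x|$, $|\beta y|$ is less than $e^{-L/2}=|\beta/\alpha|^{1/3}$ times the larger one, and the triangle inequality finishes the proof.
\end{proof}

In the next two lemmas we order the coefficients so that $|a|\geq|b|\geq|c|$, and write
$$
A=|a/b|\geq 1,\qquad C=|c/b|\leq 1,\qquad \eta=\eta(a,b),\qquad \eta'=\eta(b,c).
$$

\begin{lemma}\label{le:real}
If $\eta^3\geq 2AC^2$ or $\eta'A^2C\geq 8$, then $\Q^*$ has a free $12$-colouring.
\end{lemma}
\begin{proof}
Suppose that $\eta^3\geq 2AC^2$. Let $\chi_1$ be the colouring of Lemma \ref{le:cancel} for the pair $(a,b)$. A solution that is monochromatic for $\chi_1$ satisfies
$$
\eta\max\{A|x|,|y|\}\leq C|z|\leq 2\max\{A|x|,|y|\}.
$$
Hence one of $|z/x|$, $|z/y|$ lies in $[\eta/C,\,2A/C]$. Put $R=\eta/C$. By assumption $R^3\geq 2A/C>1$, so $R>1$ and this ratio lies in $[R,R^3]$.

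Suppose instead that $\eta'A^2C\geq 8$. Let $\chi_1$ be the colouring of Lemma \ref{le:cancel} for the pair $(b,c)$. A solution that is monochromatic for $\chi_1$ satisfies
$$
\eta'\max\{|y|,C|z|\}\leq A|x|\leq 2\max\{|y|,C|z|\}.
$$
Hence one of $|y/x|$, $|z/x|$ lies in $[A/2,\,A/(\eta'C)]$. Put $R=A/2$. By assumption $A^2\geq 8$ and $R^3\geq A/(\eta'C)$, so again $R>1$ and this ratio lies in $[R,R^3]$.

In both cases, let $\chi_2(x)=\lfloor \log|x|/\log R\rfloor\bmod 4$. By Lemma \ref{le:blocks}, the colouring $(\chi_1,\chi_2)$ is free.
\end{proof}

The two kinds of colourings are linked by the positive rational number
\begin{equation}\label{eq:Phi}
\Phi=\frac{(a+b)^2(b+c)^2(a+c)^2\,|a+b+c|^3}{|abc|^3}.
\end{equation}
It does not change when $a,b,c$ are permuted or multiplied by a common factor.

\begin{lemma}\label{le:small}
If $\eta^3<2AC^2$ and $\eta'A^2C<8$, then $\Phi<9\cdot 10^8$.
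\end{lemma}
\begin{proof}
Put $d=|a+b|/|b|$ and $d'=|b+c|/|b|$. Then $d\leq A+1$, $d'\leq 1+C$, and
\begin{equation}\label{eq:Phibound}
\Phi\leq \frac{d^2(d')^2(A+C)^2(d+C)^3}{A^3C^3}.
\end{equation}
The hypotheses and \eqref{eq:eta} give
\begin{equation}\label{eq:dd}
d^3<54A^4C^2,\qquad d'<\frac{24}{A^2C}.
\end{equation}
We estimate \eqref{eq:Phibound} in four cases.

\emph{Case 1: $C>1/8$ and $A\leq 4$.} Here
$$
\Phi\leq \frac{4(A+1)^4(A+2)^3}{A^3C^3}<4\cdot 5^4\cdot 3^3\cdot 8^3<4\cdot 10^7.
$$

\emph{Case 2: $C>1/8$ and $A>4$.} We have $(A+1)^4(A+2)^3<(5/4)^4(3/2)^3A^7<9A^7$. By the second inequality in \eqref{eq:dd},
$$
\Phi<\frac{9A^4(d')^2}{C^3}<\frac{9\cdot 24^2}{C^5}<9\cdot 24^2\cdot 8^5<2\cdot 10^8.
$$

\emph{Case 3: $C\leq 1/8$ and $A<8$.} Put $w=(A^4C^2)^{1/3}$. Then $C\leq w$, and $d<4w$ by \eqref{eq:dd}. Also $(d')^2(A+C)^2\leq (9/8)^4A^2<2A^2$. Therefore
$$
\Phi<\frac{2A^2(4w)^2(5w)^3}{A^3C^3}=4000\,A^{17/3}C^{1/3}<4000\cdot 2^{16}<3\cdot 10^8.
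$$

\emph{Case 4: $C\leq 1/8$ and $A\geq 8$.} Now $\eta,\eta'\geq 1/2$, so the hypotheses give $AC^2>1/16$ and $A^2C<16$. It follows that $A^3=(A^2C)^2/(AC^2)<16^3$. Thus $A<16$, and then $C>1/16$. Since $d\leq \frac98A$, $d'\leq\frac98$, $A+C\leq\frac{65}{64}A$ and $d+C\leq\frac{73}{64}A$, we obtain
$$
\Phi\leq\left(\frac98\right)^4\left(\frac{65}{64}\right)^2\left(\frac{73}{64}\right)^3\frac{A^4}{C^3}<3\cdot 16^7<9\cdot 10^8.
$$
This covers all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Assume that there is no free $12$-colouring. By Lemmas \ref{le:real} and \ref{le:small}, $\Phi<9\cdot 10^8$.

If a prime $p$ does not divide the integer $N$ in \eqref{eq:N}, then $v_p(\Phi)=0$. We claim that
\begin{equation}\label{eq:claim}
v_p(\Phi)\geq 2\quad\text{for every prime } p\mid N.
\end{equation}
This is clear from \eqref{eq:Phi} if $p\nmid abc$, so let $p\mid abc$. The valuations of $a,b,c$ are not all equal, because $\gcd(a,b,c)=1$. They are not all distinct, by Proposition \ref{prop:distinct}. Since $\Phi$ is symmetric, we may relabel the coefficients so that $v_p(a)=v_p(b)\neq v_p(c)$. Define $\gamma\geq 1$ and $k$ as in Lemma \ref{le:padic}. Note that $v_p(a+c)=v_p(b+c)=0$.

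If $v_p(a)=v_p(b)=0$ and $v_p(c)=\gamma$, then $3k\geq 2\gamma+1$ by Lemma \ref{le:padic}(i). Also $v_p(a+b+c)\geq\min\{k,\gamma\}$, so
$$
v_p(\Phi)\geq 2k+3\min\{k,\gamma\}-3\gamma=\min\{2k,\,5k-3\gamma\}.
$$
Here $2k\geq 2$ and $5k-3\gamma\geq(\gamma+5)/3\geq 2$.

If $v_p(a)=v_p(b)=\gamma$ and $v_p(c)=0$, then $k\geq 2\gamma+1$ by Lemma \ref{le:padic}(ii). Also $v_p(a+b+c)=0$, so
$$
v_p(\Phi)=2(\gamma+k)-6\gamma\geq 2.
$$
This proves \eqref{eq:claim}.

Hence $\Phi$ is a positive integer. By Proposition \ref{prop:rado}, every prime $p\leq 13$ divides $N$. Therefore
$$
\Phi\geq(2\cdot3\cdot5\cdot7\cdot11\cdot13)^2=901\,800\,900>9\cdot 10^8,
$$
which is a contradiction.
\end{proof}

For a particular equation, the same constructions often need fewer colours. Consider
\begin{equation}\label{eq:example}
15x+10y=6z.
\end{equation}
Following the proof of Lemma \ref{le:padic} with $p=2$, colour each number by its $2$-adic valuation modulo $3$ and its unit part modulo $4$. If $y$ and $z$ have the same colour, then $15x=2(3z-5y)$ shows that $v_2(x)-\min\{v_2(y),v_2(z)\}$ is $1$ or $2$. So this $6$-colouring of $\Q^*$ is free, and in particular \eqref{eq:example} is not regular.

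\section{An equation that needs more than four colours}\label{sec:lower}

\subsection{Forbidden ratios}

A number $w\in\Q^*$ is a \emph{forbidden ratio} for a colouring $\varphi$ of $\Q^*$ if $\varphi(wx)\neq\varphi(x)$ for all $x$. In that case $1/w$ is forbidden too. In a free colouring, every solution with two equal variables gives a forbidden ratio. This is a standard tool for analysing free colourings, see for example \cite{afg}. We obtain three more forbidden ratios from the following extension of van der Waerden's theorem.

\begin{theorem}[Brauer \cite{brauer}, see also \cite{grs}]\label{th:brauer}
For all positive integers $M,T$ and every finite colouring of $\N$, there are $j,d\in\N$ such that $j,j+d,\dots,j+Td$ and $Md$ have the same colour.
\end{theorem}

The use of a long monochromatic progression to absorb one term of an equation comes from the proof of Rado's theorem, and was applied to non-regular equations in \cite{golowich}.

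\begin{lemma}\label{le:strong}
If equation \eqref{eq:main} has a free $r$-colouring of $\Z^*$, then it has a free $r$-colouring of $\Q^*$ for which $-a/b$, $-b/c$ and $-c/a$ are forbidden ratios.
\end{lemma}
\begin{proof}
Let $\chi$ be a free $r$-colouring of $\Z^*$. By compactness, it is enough to find a colouring with the required properties on an arbitrary finite set $F\subset\Q^*$. Choose $D\in\N$ with $DF\subset\Z$, and colour each $i\in\N$ by the vector $(\chi(Dix))_{x\in F}$. Apply Theorem \ref{th:brauer} to this colouring with $M=|abc|$ and $T=M^2$, and put $\varphi(x)=\chi(Djx)$ for $x\in F$. This colouring of $F$ is free because \eqref{eq:main} is homogeneous.

Suppose that $x,y\in F$ satisfy $ax+by=0$ and $\varphi(x)=\varphi(y)$. The progression $j,j+d,\dots,j+Td$ has two terms $j_1,j_2$ with $j_1-j_2=-cMd/a$. The three integers $Dj_1x$, $Dj_2y$, $DMdx$ have the same colour under $\chi$, and
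$$
aj_1x+bj_2y+cMdx=ax(j_1-j_2)+cMdx=0.
$$
This is impossible, since $\chi$ is free. The other two pairs of coefficients are treated in the same way.
\end{proof}

\subsection{The structure of free $4$-colourings}\label{sec:structure}

We now consider equations
\begin{equation}\label{eq:recip}
\frac xl+\frac ym+\frac zn=0,\qquad l+m+n=0,
\end{equation}
where $l,m,n$ are non-zero integers. Equation \eqref{eq:example} is the case $(l,m,n)=(2,3,-5)$. Put
$$
s=-l/m,\qquad t=-m/n,\qquad u=-n/l.
$$
Then $stu=-1$, and a cyclic permutation of $(l,m,n)$ permutes $(s,t,u)$ cyclically. Let $\Gamma$ be the subgroup of $\Q^*$ generated by $s,t,u$. It has three subgroups
$$
H_n=\left\langle \frac lm,\,-\frac{n^2}{m^2}\right\rangle,\qquad
H_l=\left\langle \frac mn,\,-\frac{l^2}{n^2}\right\rangle,\qquad
H_m=\left\langle \frac nl,\,-\frac{m^2}{l^2}\right\rangle.
$$
The quotient $\Gamma/H_n$ is generated by the class of $n/m$, whose square is the class of $-1$. So this quotient is cyclic of order dividing $4$. Since $n/m\in H_l$, we also have $H_nH_l=\Gamma$. By cyclic symmetry, any two of the three subgroups generate $\Gamma$.

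\begin{proposition}\label{prop:structure}
Let $\varphi$ be a free $4$-colouring of $\Q^*$ for equation \eqref{eq:recip}, for which $s,t,u$ are forbidden ratios. Let $U$ be a coset of $\Gamma$ in $\Q^*$. Then for some $H\in\{H_l,H_m,H_n\}$, the index of $H$ in $\Gamma$ is $4$, and the colour classes in $U$ are the four cosets of $H$ contained in $U$.
\end{proposition}
\begin{proof}
The solution $(lm,lm,n^2)$ shows that $u/t=n^2/(lm)$ is a forbidden ratio. By symmetry, so are $s/u$ and $t/s$. Hence, for every $x$, each of the quadruples
\begin{equation}\label{eq:quad}
(x,\;sx,\;tx,\;ux)\qquad\text{and}\qquad (x,\;x/s,\;x/t,\;x/u)
\end{equation}
contains all four colours. Put $g=s/(tu)=-s^2$ and
$$
P(x)=\{\varphi(x),\varphi(sx)\},\qquad Q(x)=\{\varphi(tx),\varphi(ux)\}.
$$
The first quadruple shows that $Q(x)$ is the complement of $P(x)$. The second quadruple, taken at $sx$, is $(sx,x,ugx,tgx)$, so $Q(gx)$ is also the complement of $P(x)$. Therefore
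\begin{equation}\label{eq:PQ}
Q(gx)=Q(x)\quad\text{and}\quad P(gx)=P(x)\qquad\text{for all } x.
\end{equation}

Call $w\in\Gamma$ a \emph{period} if $\varphi(wx)=\varphi(x)$ for all $x\in U$. The periods form a group. The triple
\begin{equation}\label{eq:squares}
(s^2x,\;x,\;x/t^2)
\end{equation}
is proportional to $(l^2,m^2,n^2)$, so it is a solution and cannot be monochromatic. If $-s^2$, $-t^2$, $-u^2$ were all periods, then so would be their product $-1$, and hence $s^2$ and $t^2$. This is excluded by \eqref{eq:squares}. After a cyclic permutation of $(l,m,n)$, we may thus assume that $\varphi(gx_0)\neq\varphi(x_0)$ for some $x_0\in U$.

By a \emph{layer} we mean a coset of $\langle s,t/u\rangle$ in $U$. Let $w$ be one of $s$, $1/s$, $t/u$, $u/t$. By \eqref{eq:PQ},
$$
\{\varphi(gx),\varphi(gwx)\}=\{\varphi(x),\varphi(wx)\}\qquad\text{for all } x.
$$
If $\varphi(gx)\neq\varphi(x)$, this forces $\varphi(wx)=\varphi(gx)$ and $\varphi(gwx)=\varphi(x)$. Starting from $x_0$ and repeating this step, we see that the layer $\Lambda_0$ containing $x_0$ uses only the two colours $\varphi(x_0)$ and $\varphi(gx_0)$.

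If a layer $\Lambda$ uses only two colours, then by \eqref{eq:quad} the layers $t\Lambda$ and $t^{-1}\Lambda$ use only the other two. Every layer has the form $t^i\Lambda_0$. So every layer $\Lambda$ uses two colours, and $t^2\Lambda$ uses the same two.

The forbidden ratios $s$ and $t/u$ both exchange the two colours of each layer. Hence $s^2$ and $su/t=-1/t^2=-n^2/m^2$ are periods. The colours of the triple \eqref{eq:squares} are therefore $\varphi(x),\varphi(x),\varphi(-x)$, and so $\varphi(-x)\neq\varphi(x)$ for all $x\in U$. If $x$ lies in the layer $\Lambda$, then $-x=stux$ lies in $t^2\Lambda$. Thus $-x$ has the other colour of $\Lambda$, that is, $\varphi(-x)=\varphi(sx)$. It follows that $-s=l/m$ is a period.

We have shown that $\varphi$ is constant on each coset of $H_n$ in $U$. There are at most four such cosets, and all four colours occur in $U$ by \eqref{eq:quad}. The proposition follows.
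\end{proof}

When $l/m$ and $m/n$ are multiplicatively independent, the six forbidden ratios above define a quotient of the face-centred cubic lattice graph. The layers are then analogous to those in the well-known ground states of the antiferromagnet on that lattice.

\subsection{The equation $15x+10y=6z$}

\begin{theorem}\label{th:lower}
Every $4$-colouring of $\Z^*$ has a monochromatic solution to the non-regular equation $15x+10y=6z$. Consequently, $K(\Z^*)\geq 5$.
\end{theorem}
\begin{proof}
Suppose not. By Lemma \ref{le:strong}, there is a colouring $\varphi$ as in Proposition \ref{prop:structure}, with $\{l,m,n\}=\{2,3,-5\}$. Call one of the colours red. In each coset $U$ of $\Gamma$, the red numbers form a coset of one of the groups $H_2$, $H_3$, $H_{-5}$. We call the subscript of this group the \emph{type} of $U$.

Any two of these groups generate $\Gamma$, so inside $U$ every coset of one of them meets every coset of another. This shows that the type is unique, and also gives the following fact.
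\begin{itemize}
\item[(T)] If $w\in\Q^*$ and there is no $x\in U$ for which $x$ and $wx$ are both red, then $U$ and $wU$ have the same type.
\end{itemize}
Let $U$ be any coset, and let $(l,m,n)$ be the cyclic permutation of $(2,3,-5)$ for which $U$ has type $n$. If $x\in U$ is red, then so is $lx/m$. Since $(lx/m,\,x,\,-2nx/m)$ is a solution, $-2nx/m$ is not red. As $-n/m\in\Gamma$, fact (T) shows that $U$ and $2U$ always have the same type.

Now fix a type $n$ that occurs, together with its permutation $(l,m,n)$, and put $\rho=n/m$. Let $\Omega$ be the non-empty set of all $x\in\Q^*$ such that $mx\Gamma$ has type $n$. By the previous paragraph, $\Omega$ is invariant under the group generated by $\Gamma$ and $2$, which is $\langle -1,2,3,5\rangle$. For $x\in\Omega$, let $f(x)$ be the unique $i\in\Z/4\Z$ such that $\rho^{-i}mx$ is red. From the description of $\Gamma/H_n$ we have $f(\rho x)=f(x)+1$ and
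\begin{equation}\label{eq:f}
f(lx)=f(mx),\qquad f(nx)=f(mx)+1,\qquad f(-x)=f(x)+2.
\end{equation}
We claim that, whenever $x,y,x+y\in\Omega$,
\begin{equation}\label{eq:rule}
f(x)=f(y)\quad\Longrightarrow\quad f(x+y)\neq f(x)+1.
\end{equation}
Indeed, after multiplying $x$ and $y$ by a power of $\rho$, we may assume that $f(x)=f(y)=0$. Then $lx$ and $my$ are red. If $f(x+y)=1$, then $f(-\rho(x+y))=0$, so $-n(x+y)$ is red. This gives the red solution $(lx,\,my,\,-n(x+y))$, a contradiction.

It remains to show that no function satisfies \eqref{eq:f} and \eqref{eq:rule}. Put $e(x)=f(2x)-f(x)$. Applying \eqref{eq:rule} to $x+x=2x$ shows that $e$ never takes the value $1$. Each identity below is used in \eqref{eq:rule} in the same way. It holds for all $x\in\Omega$, and $2\Omega=\Omega$, so we may replace $x$ by $x/2$ in any conclusion.

\medskip
\emph{Case $n=3$.} By \eqref{eq:f}, $f(3x)=f(2x)+1$ and $f(5x)=f(2x)+2$.

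The identity $x+2x=3x$ gives $e(x)\neq 0$. Next, $f(9x)=f(4x)+2=f(-4x)$ and $f(5x)-f(9x)=-e(2x)$, so the identity $9x+(-4x)=5x$ gives $e(2x)\neq 3$. Hence $e$ is identically $2$. Then $f(8x)=f(-5x)=f(2x)$, and the identity $8x+(-5x)=3x$ contradicts \eqref{eq:rule}.

\medskip
\emph{Case $n=2$.} By \eqref{eq:f}, $f(3x)=f(2x)+3$ and $f(5x)=f(2x)+1$.

Since $f(2x)=f(3x)+1$, the identity $3x+(-x)=2x$ gives $f(3x)\neq f(-x)$, that is, $e(x)\neq 3$. Next, $f(9x)=f(4x)+2=f(-4x)$ and $f(5x)-f(9x)=-e(2x)-1$, so the identity $9x+(-4x)=5x$ gives $e(2x)\neq 2$. Hence $e$ is identically $0$. Then $f(4x)=f(x)$ and $f(5x)=f(x)+1$, and the identity $x+4x=5x$ contradicts \eqref{eq:rule}.

\medskip
\emph{Case $n=-5$.} By \eqref{eq:f}, $f(3x)=f(2x)$ and $f(5x)=f(2x)+3$.

Since $f(25x)=f(-9x)=f(4x)+2$, the identity $25x+(-9x)=16x$ gives $e(4x)+e(8x)\neq 3$. Since $f(5x)=f(-3x)+1$, the identity $8x+(-3x)=5x$ gives $f(8x)\neq f(-3x)$, that is, $e(2x)+e(4x)\neq 2$. Thus $e(x)+e(2x)\in\{0,1\}$ for all $x\in\Omega$. As $e$ omits the value $1$, the pair $(e(x),e(2x))$ is one of
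$$
(0,0),\quad(2,2),\quad(2,3),\quad(3,2).
$$
The pair $(2,2)$ gives $f(4x)=f(x)$ and $f(5x)=f(x)+1$, so it is excluded by $x+4x=5x$. If $e(x)\neq 0$ for some $x$, then the sequence $e(x),e(2x),e(4x),\dots$ must alternate between $2$ and $3$. Replacing $x$ by $2x$ if necessary, we may assume that it starts with $3,2,3$. Then $f(8x)=f(x)$ and $f(9x)=f(4x)=f(x)+1$, which is excluded by $x+8x=9x$. Hence $e$ is identically $0$, and
$$
f(2x)=f(3x)=f(x),\qquad f(5x)=f(x)+3\qquad\text{for all } x\in\Omega.
$$

To finish, we use the prime $7$. If $x\in\Omega$ and $mx$ is red, then $lx$ and $6mx$ are red. Since $(lx,\,6mx,\,-7nx)$ is a solution, $-7\rho\cdot mx$ is not red. By (T), $7\Omega\subset\Omega$, so $h(x)=f(7x)-f(x)$ is defined for all $x\in\Omega$. The identities
$$
x+6x=7x,\qquad 7x+(-2x)=5x,\qquad 5x+7x=12x
$$
exclude $h(x)=1$, $h(x)=2$ and $h(x)=3$, respectively. So $f(7x)=f(x)$ on $\Omega$. Then $f(27x)=f(98x)=f(x)$ and $f(125x)=f(x)+1$, and the identity
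$$
27x+98x=125x
$$
contradicts \eqref{eq:rule}.
\end{proof}

Negative numbers are essential in Theorem \ref{th:lower}. Every positive solution of \eqref{eq:example} satisfies
$$
\frac53<\frac{z}{\max\{x,y\}}\leq\frac{25}{6}<\left(\frac53\right)^3,
$$
so by Lemma \ref{le:blocks} the colouring $\lfloor\log x/\log(5/3)\rfloor\bmod 4$ of $\N$ is free.

\section{Conclusions}\label{sec:concl}

Twelve colours are enough to avoid any non-regular homogeneous linear equation in three variables, over $\N$, $\Z^*$ or $\Q^*$. In particular, the bound $24$ of Fox and Kleitman is not optimal. The proof rests on the number $\Phi$ in \eqref{eq:Phi}. If the $p$-adic colourings all fail, then $\Phi$ is a multiple of $30030^2$, and if the colourings by size fail, then $\Phi$ is smaller than that.

Four colours are not always enough over $\Z^*$. The least number of colours in a free colouring of $\Z^*$ for $15x+10y=6z$ is $5$ or $6$, and we do not know which. The exact values of $K(\N)$ and $K(\Z^*)$ also remain unknown. The simplest open question is whether $K(\N)\geq 5$. Equations \eqref{eq:recip} with $l/m$ small and positive, such as $20x+5y=4z$, are natural candidates, because the $4$-colouring by size given after Theorem \ref{th:lower} has no direct analogue for them. Our proof of Proposition \ref{prop:structure} uses negative ratios, so it does not apply over $\N$.

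\begin{thebibliography}{99}

\bibitem{afg}
B.~Alexeev, J.~Fox, R.~Graham, On minimal colorings without monochromatic solutions to a linear equation, in: Combinatorial Number Theory, de Gruyter, Berlin, 2007, pp.~1--22.

\bibitem{at}
B.~Alexeev, J.~Tsimerman, Equations resolving a conjecture of Rado on partition regularity, J. Combin. Theory Ser. A 117 (2010) 1008--1010.

\bibitem{brauer}
A.~Brauer, \"Uber Sequenzen von Potenzresten, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1928) 9--16.

\bibitem{cdw}
Y.~Chang, J.~A.~De Loera, W.~J.~Wesley, Rado numbers and SAT computations, in: Proceedings of ISSAC 2022; arXiv:2210.03262.

\bibitem{fk}
J.~Fox, D.~J.~Kleitman, On Rado's boundedness conjecture, J. Combin. Theory Ser. A 113 (2006) 84--100.

\bibitem{golowich}
N.~Golowich, Resolving a conjecture on degree of regularity of linear homogeneous equations, Electron. J. Combin. 21 (2014); arXiv:1404.3384.

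\bibitem{grs}
R.~L.~Graham, B.~L.~Rothschild, J.~H.~Spencer, Ramsey Theory, 2nd edition, Wiley, New York, 1990.

\bibitem{rado}
R.~Rado, Studien zur Kombinatorik, Math. Z. 36 (1933) 424--470.

\bibitem{schur}
I.~Schur, \"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$, Jahresber. Deutsch. Math.-Verein. 25 (1916) 114--117.

\bibitem{vdw}
B.~L.~van der Waerden, Beweis einer Baudetschen Vermutung, Nieuw Arch. Wiskunde 15 (1927) 212--216.

\end{thebibliography}

\end{document}
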